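\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathscr V}
\newcommand{\K}{\mathscr K}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Dn}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ul}{\mathrm{unif}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}

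\begin{document}

\title[Convergence speed for Dirichlet Laplacians]{Generalised norm resolvent convergence of Dirichlet Laplacians: one function determines the speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of generalised norm resolvent convergence for Laplacians with arbitrary Dirichlet obstacles. Suppose that the limit is a Schr\"odinger operator with smooth bounded potential on $\R^d$ or on a smooth bounded domain. Then the norm of the resolvent difference is comparable, from above and from below, with a multiplier norm of one function, the difference of the torsion functions. For arbitrary limits, we show that the resolvent depends Lipschitz continuously on the torsion function, with optimal constant $2$, and we give a necessary and sufficient condition for convergence. As an example, we find the exact speed in the crushed ice problem in all dimensions $d\ge3$.
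\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

When the domain of a Dirichlet Laplacian is perturbed, the underlying Hilbert space changes as well. Weidmann \cite[Sec.~9.3]{W00} compares such operators by extending their resolvents by zero to a common space. Post and Zimmer \cite{PZ22} proved that this \emph{generalised norm resolvent convergence} is equivalent with the one based on quasi-unitary equivalence. For subsets of a common measure space, which is their motivating example, they showed that even the convergence speeds agree up to a factor $3$.

This leaves the question what the speed is. It matters because the speed controls spectra, spectral projections and heat operators. Upper bounds have been proved for many particular geometries, such as small separated balls or periodic perforations, see \cite{KP18,AP21,KPl22,BK23}. Each of them needs identification operators or correctors adapted to the geometry, and it is usually not known whether the resulting bound on the resolvent difference is sharp.

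In this paper we answer the question for all Dirichlet obstacles at once. It suffices to apply both resolvents to the constant function $1$ and to compute a suitable norm of the difference. If the limit operator is smooth, the result is the convergence speed, up to constants that do not depend on the obstacles (Theorem~\ref{thm:main}). If the limit operator is arbitrary, the same function still decides about convergence and gives explicit speeds (Theorems~\ref{thm:lip} and~\ref{thm:general}).

\subsection{Lifted resolvents and torsion functions}

Limits of Dirichlet Laplacians may contain a potential, the ``strange term'' of \cite{CM82}. We therefore use the class of Dal Maso and Mosco \cite{DM87}, which contains both obstacles and potentials. All functions are real-valued. We write $\norm\cdot$ for the $L^2$-norm and for the corresponding operator norm, and we set
\[
 \norm u_{H^1}^2=\norm u^2+\norm{\nabla u}^2,\qquad
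 \norm z_{p,\ul}=\sup_{x\in\R^d}\norm z_{L^p(B_1(x))}.
\]

\begin{definition}[lifted resolvent]
A \emph{capacitary measure} is a Borel measure $\mu$ on $\R^d$, with values in $[0,\infty]$, that vanishes on sets of capacity zero. Using quasi-continuous representatives, let $\V_\mu=H^1(\R^d)\cap L^2(\mu)$. For $f\in L^2(\R^d)$ we denote by $R_\mu f$ the unique $u\in\V_\mu$ such that
\begin{equation}\label{eq:weak}
 \int(\nabla u\cdot\nabla\psi+u\psi)+\int u\psi\,d\mu=\int f\psi
 \qquad\text{for all }\psi\in\V_\mu .
\end{equation}
\end{definition}

We have $R_\mu=\iota(A_\mu+1)^{-1}\iota^*$. Here $A_\mu=-\Delta+\mu$ is a self-adjoint operator in the $L^2$-closure of $\V_\mu$, and $\iota$ is the inclusion of this closure into $L^2(\R^d)$. Hence $\norm{R_{\mu_n}-R_{\mu_\infty}}$ is the convergence speed in Weidmann's sense, for the natural parent space $L^2(\R^d)$.

\begin{definition}[torsion function]
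The \emph{torsion function} of $\mu$ is
\[
 w_\mu=R_\mu1:=\lim_{n\to\infty}R_\mu\mathbf 1_{B_n(0)} .
\]
The limit is monotone and $0\le w_\mu\le1$, see Lemma~\ref{lem:basic}.
\end{definition}

\begin{example}[open sets and potentials]
Let $\Omega\subset\R^d$ be open. Define $\infty_{\Omega^c}(E)=0$ if $E\setminus\Omega$ has capacity zero, and $\infty_{\Omega^c}(E)=\infty$ otherwise. If $V\ge0$ is bounded and $\mu=V\,dx+\infty_{\Omega^c}$, then $\V_\mu=H^1_0(\Omega)$, and $A_\mu$ is $-\Delta+V$ on $\Omega$ with Dirichlet conditions. The torsion function is the bounded solution of
\[
 (1-\Delta+V)w=1\ \text{ in }\Omega,\qquad w=0\ \text{ outside }\Omega .
\]
For $V=0$ we write $G_\Omega$ and $w_\Omega$ instead of $R_\mu$ and $w_\mu$. In particular, $G:=G_{\R^d}=(1-\Delta)^{-1}$ and $w_{\R^d}=1$.
\end{example}

Throughout the paper, $\mu_0$ and $\mu_1$ are two capacitary measures with resolvents $R_0,R_1$ and torsion functions $w_0,w_1$. We abbreviate
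\[
 D=R_1-R_0\qquad\text{and}\qquad z=w_1-w_0 .
\]

\subsection{The theorems and the plan of their proofs}

In our main result, $\mu_0$ plays the role of the limit. The measure $\mu_1$ may describe any closed set of obstacles in $\Omega$, together with any non-negative potential.

\begin{theorem}[main theorem]\label{thm:main}
Let $\Omega$ be $\R^d$ or a bounded connected open set with smooth boundary. Let $\mu_0=V_0\,dx+\infty_{\Omega^c}$, where $V_0\ge0$ is smooth and bounded together with all its derivatives. There is a constant $C=C(\Omega,V_0)$ such that every capacitary measure $\mu_1$ with $\V_{\mu_1}\subset H^1_0(\Omega)$ satisfies
\begin{equation}\label{eq:main}
 C^{-1}N(z)\le\norm{R_1-R_0}\le C\,N(z),
\end{equation}
where
\[
 N(z)=\sup\Bigl\{\Bigl\lVert\frac{z}{w_\Omega}\,u\Bigr\rVert_{L^2(\Omega)}
 \Bigm| u\in H^2(\Omega)\cap H^1_0(\Omega),\ \norm{(1-\Delta)u}_{L^2(\Omega)}\le1\Bigr\}.
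\]
\end{theorem}

For $\Omega=\R^d$, the number $N(z)$ is the norm of $z$ as a multiplier from $H^2$ into $L^2$. Testing with bump functions gives $\norm z_{2,\ul}\le CN(z)$. If $d\le3$, the converse follows from Sobolev's embedding on unit cubes. In general, the multiplier norm is given by Maz'ya's criterion \cite[Thm.~7.2.1]{AH96}. We obtain the following formulas, where $\asymp$ denotes a two-sided estimate.

\begin{corollary}[explicit speed]\label{cor:explicit}
If $\Omega=\R^d$ in Theorem~\ref{thm:main}, then
\[
 \norm{R_1-R_0}^2\asymp\sup_K\frac1{\capa_2K}\int_K(w_1-w_0)^2 .
\]
Here $K$ runs through the compact sets with $\capa_2K>0$, and $\capa_2K$ is the infimum of $\norm u_{H^2}^2$ over all test functions $u$ with $u\ge1$ on $K$. If $d\le3$, then
\[
 \norm{R_1-R_0}\asymp\norm{w_1-w_0}_{2,\ul}.
\]
\end{corollary}

The next two theorems make no assumption on either operator.

\begin{theorem}[Lipschitz dependence on the torsion function]\label{thm:lip}
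For all capacitary measures $\mu_0$ and $\mu_1$ we have
\[
 \norm{R_1-R_0}\le\norm{z_+}_\infty+\norm{z_-}_\infty\le2\norm{w_1-w_0}_\infty .
\]
The constant $2$ is optimal in every dimension.
\end{theorem}

In homogenisation problems the torsion functions do not converge uniformly, as they vanish on the obstacles. For such problems we use
\[
 h=\norm{\sqrt{w_1}-\sqrt{w_0}}_{2,\ul}\le\norm{z}_{1,\ul}^{1/2}.
\]

\begin{theorem}[arbitrary limits]\label{thm:general}
For all capacitary measures $\mu_0$ and $\mu_1$ we have
\begin{equation}\label{eq:holder}
 C_d^{-1}\norm z_{2,\ul}\le\norm{R_1-R_0}\le C_d\,h^{4/(d+4)} .
\end{equation}
Moreover, for every integer $m\ge2\lfloor d/4\rfloor+2$,
\begin{equation}\label{eq:powers}
 \norm{R_1^m-R_0^m}\le C_{d,m}\,h\le C_{d,m}\norm z_{1,\ul}^{1/2}.
\end{equation}
The exponents of $h$ and of $\norm z_{1,\ul}$ in \eqref{eq:powers} are optimal.
\end{theorem}

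From \eqref{eq:holder}, \eqref{eq:powers} and the min-max principle we conclude:

\begin{corollary}[criterion for convergence]\label{cor:criterion}
Let $\mu_n$ and $\mu_\infty$ be capacitary measures. Then $\norm{R_{\mu_n}-R_{\mu_\infty}}\to0$ if and only if
\[
 \omega_n:=\sup_{x\in\R^d}\int_{B_1(x)}|w_{\mu_n}-w_{\mu_\infty}|\to0 .
\]
In this case, each eigenvalue of $A_{\mu_\infty}$ below the essential spectrum is approximated by the corresponding eigenvalue of $A_{\mu_n}$ with error $\mathrm O(\omega_n^{1/2})$.
\end{corollary}

The proofs consist of four steps.
\begin{itemize}
\item The \textbf{first step} (Section~\ref{sec:basic}) removes the measure from the equation. We obtain a formula for $D$ that contains $z$, but no derivative of $z$.
\item In the \textbf{second step} (Subsection~\ref{ssec:lip}) we join two operators by interpolating their torsion functions linearly. Along this path, the derivative of the resolvent is $z-\Theta^*z\Theta$ with a contraction $\Theta$. This gives Theorem~\ref{thm:lip}.
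\item The \textbf{third step} (Subsections~\ref{ssec:pointwise} and~\ref{ssec:general}) is a pointwise bound on $\Theta f$ that is uniform in the potential. It leads to Theorem~\ref{thm:general}.
\item In the \textbf{fourth step} (Section~\ref{sec:main}) we prove Theorem~\ref{thm:main}. The lower bound is the harder one. It rests on writing a given solution as a product of two functions, each controlled in a graph norm.
\end{itemize}
Section~\ref{sec:examples} contains the applications and the examples showing optimality.

\subsection{Relation with earlier work}

\subsubsection*{Qualitative results}
Inside a bounded region, it is classical that convergence of the solutions with right-hand side $1$ implies convergence for all right-hand sides, see \cite{S93,DG94} and the survey \cite{Da08}. Bucur \cite{B00} treats unbounded sets of bounded measure. These proofs use compactness and give no speed. From Dal Maso and Garroni \cite{DG94} we take the convex set of torsion functions, the identity of Lemma~\ref{lem:wronski}, and the uniqueness argument in Lemma~\ref{lem:approx}.

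\subsubsection*{Estimates based on the maximum principle}
If $\mu_1\ge\mu_0$, then $R_0-R_1$ has a non-negative kernel, and Schur's test gives $\norm D\le\norm z_\infty$. Two open sets can be compared in this way through their intersection; see \cite{SS02,AD07} for arguments of this kind. For ordered pairs, Bucur \cite{B12} bounds the difference of eigenvalues linearly in $\norm z_{L^1}$. Such arguments do not apply to homogenisation, where the two operators are close because of cancellations. Example~\ref{ex:barrier} shows that the linear bound in $L^1$ is false without the ordering.

\subsubsection*{Operator estimates for perforated domains}
For the crushed ice problem of \cite{RT75,CM82}, norm resolvent convergence was proved in \cite{CDR18,KP18}. For period $\eps$, the speeds in \cite{KP18} are of order $\eps$ or worse. We show in Proposition~\ref{prp:ice} that the true speed is $\eps^2$ for $d=3$, and we determine it for all $d\ge3$. We are not aware of an earlier two-sided estimate for general obstacles.

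\subsubsection*{Multipliers and the landscape function}
Maz'ya and Verbitsky \cite{MV02} showed that a distribution $V$ is form-bounded on $H^1$ if and only if, roughly speaking, $\nabla\Delta^{-1}V$ is a multiplier from $H^1$ into $L^2$. For a small potential $V$ we have $D\approx-GVG$ and $z\approx-GV$. Thus Theorem~\ref{thm:main} is a non-linear analogue of their theorem on $H^2$. The idea of factorising test functions by powers of a potential comes from their proof. The torsion function is also the \emph{landscape function} of \cite{FM12}, and the substitution $u=w\phi$ used below is central in \cite{ADFJM19}. Theorem~\ref{thm:lip} says that the landscape determines the resolvent stably.

\subsection{Limitations and open questions}

\begin{remark}[the choice of the parent space]
We always use the natural inclusions into $L^2(\R^d)$. If arbitrary isometries are allowed, then the distance of two unbounded self-adjoint operators depends only on their spectra and multiplicities, see \cite{PZ24}. Our lower bounds refer to the natural inclusions.
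\end{remark}

\begin{remark}[what we do not prove]
Theorem~\ref{thm:main} is false if $V_0$ is replaced by a general capacitary measure, see Example~\ref{ex:barrier}. We do not know the best exponent in the upper bound of \eqref{eq:holder}. It is at most $4/(d+2)$: if $R_0=0$ and $R_1=G_{B_\rho(0)}$, then $\norm D\asymp\rho^2$ and $h\asymp\rho^{1+d/2}$ as $\rho\to0$. Neumann obstacles are not covered by our method.
\end{remark}

\section{Resolvents in terms of torsion functions}\label{sec:basic}

\subsection{An identity without the measure}

We denote the Schwartz space by $\Sch$, and we set
\[
 \K=\{w\in L^\infty(\R^d)\mid 0\le w\le1,\ (1-\Delta)w\le1\}.
\]
This set is convex and translation invariant. By Caccioppoli's inequality for bounded subsolutions, every $w\in\K$ lies in $H^1_{\mathrm{loc}}$ and satisfies $\norm{\nabla w}_{2,\ul}\le C_d$. The following facts are standard.

\begin{lemma}[domination]\label{lem:basic}
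The operator $R_\mu$ preserves positivity, and $w_\mu\in\K$. If $\V_\mu\subset H^1_0(\Omega)$, then $|R_\mu f|\le G_\Omega|f|$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $u=R_\mu f$. Testing \eqref{eq:weak} with $u_-$ gives $u\ge0$. Now test with $\psi\min\{u/s,1\}$, where $0\le\psi\in C_c^\infty$. Dropping non-negative terms and letting $s\to0$, we obtain $(1-\Delta)u\le f$ on $\R^d$. The weak maximum principle gives $u\le G_\Omega f$. Taking $f=\mathbf 1_{B_n(0)}$ and $n\to\infty$ gives $w_\mu\in\K$.
\end{proof}

\begin{lemma}[{cf.\ \cite{DG94}}]\label{lem:wronski}
For $g\in L^2$, $v=R_\mu g$ and $\phi\in\Sch$ we have
\begin{equation}\label{eq:wronski}
 \int w_\mu\,(g\phi-2\nabla v\cdot\nabla\phi-v\Delta\phi)=\int v\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $w^{(n)}=R_\mu\mathbf 1_{B_n(0)}$. We test the equation for $v$ with $w^{(n)}\phi$ and the equation for $w^{(n)}$ with $v\phi$. In the difference, the terms containing $\mu$ cancel:
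\[
 \int(w^{(n)}\nabla v-v\nabla w^{(n)})\cdot\nabla\phi
 =\int(gw^{(n)}-\mathbf 1_{B_n(0)}v)\phi .
\]
It remains to integrate by parts in the term with $\nabla w^{(n)}$ and to let $n\to\infty$.
\end{proof}

\begin{lemma}[a formula for the resolvent difference]\label{lem:key}
Let $\phi\in\Sch$ and $f=\phi-2\nabla w_0\cdot\nabla\phi-w_0\Delta\phi$. Then $R_0f=w_0\phi$. Moreover, for $g\in L^2$ and $v=R_1g$,
\begin{equation}\label{eq:key}
 \ip{Df}g=\int z\,(g\phi-2\nabla v\cdot\nabla\phi-v\Delta\phi).
\end{equation}
\end{lemma}

\begin{proof}
We have $f\in L^2$. For every $v\in H^1$, integration by parts gives
\[
 \ip fv=\int v\phi+\int w_0(2\nabla v\cdot\nabla\phi+v\Delta\phi).
\]
For $v=R_0g$, the right-hand side equals $\int w_0g\phi$ by \eqref{eq:wronski}. Hence $R_0f=w_0\phi$. For $v=R_1g$, we subtract $\ip{R_0f}g=\int w_0g\phi$ and use \eqref{eq:wronski} for $\mu_1$.
\end{proof}

\subsection{Approximation by smooth potentials}

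We call $w\in\K$ \emph{regular} if $w$ is smooth, all its derivatives are bounded, and $\inf w>0$. In this case $V=(1+\Delta w-w)/w$ is non-negative and smooth, with bounded derivatives. The operator $H=1-\Delta+V$ satisfies $Hw=1$, so $w$ is the torsion function of $V\,dx$. Both $R=H^{-1}$ and $e^{-\tau H}$ map $\Sch$ into itself.

Let $\eta_\eps$ be a standard mollifier. For $w\in\K$ and $0<\eps<1$, the function
\[
 w^\eps=\eps+(1-\eps)\,\eta_\eps*w
\]
is regular. We denote the corresponding resolvent by $R^\eps$.

\begin{lemma}[approximation]\label{lem:approx}
If $w=w_\mu$, then $R^\eps\to R_\mu$ strongly as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$. The functions $R^\eps f$ are bounded in $H^1$, and they are dominated by $G|f|\le Ce^{-|x|/2}$ and by $\norm f_\infty w^\eps$. Any sequence $\eps\to0$ therefore has a subsequence along which they converge to some $u$, weakly in $H^1$ and strongly in $L^2$. We have to show that $v=u-R_\mu f$ vanishes.

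We have $|v|\le C\min\{w,e^{-|x|/2}\}$, and hence $Y=w\nabla v-v\nabla w\in L^2$. Passing to the limit in \eqref{eq:wronski} and subtracting the same identity for $R_\mu f$, we find
\[
 \int(Y\cdot\nabla\phi+v\phi)=0
\]
for all $\phi\in\Sch$, and then for all $\phi\in H^1$. Choose $\phi=v/(w+s)$ with $s>0$, so that $\nabla\phi=(Y+s\nabla v)/(w+s)^2$. As $|Y|^2+sY\cdot\nabla v\ge-s^2|\nabla v|^2/4$, we obtain
\[
 \int\frac{v^2}{w+s}\le\frac14\int\frac{s^2}{(w+s)^2}|\nabla v|^2 .
\]
As $s\to0$, the right-hand side tends to $\frac14\int_{\{w=0\}}|\nabla v|^2$. This integral is zero since $v=0$ on $\{w=0\}$. Hence $v=0$.
\end{proof}

\begin{remark}[reduction to regular pairs]\label{rem:reduction}
Replacing $w_0,w_1$ by $w_0^\eps,w_1^\eps$ does not increase $\norm{z_\pm}_\infty$. Neither does it increase $h$, because $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex. Operator norms are lower semi-continuous under strong convergence. It therefore suffices to prove the upper bounds in Theorems~\ref{thm:lip} and~\ref{thm:general} for regular $w_0$ and $w_1$.
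\end{remark}

\section{Arbitrary pairs of operators}

\subsection{The derivative of the resolvent}\label{ssec:lip}

Let $H=1-\Delta+V$ and $Hw=1$. For a smooth function $\phi$ we have
\begin{equation}\label{eq:doob}
 H(w\phi)=\phi-2\nabla w\cdot\nabla\phi-w\Delta\phi .
\end{equation}
If $f=H(w\phi)$ and $g=H(w\psi)$, the product rule gives
\begin{equation}\label{eq:product}
 H(w\phi\psi)=fg-(f-\phi)(g-\psi)-2w\nabla\phi\cdot\nabla\psi .
\end{equation}
For regular $w$ and $f\in\Sch$ we set
\[
 \Theta f=\bigl(f-\phi,\ \sqrt{2w}\,\nabla\phi\bigr),
 \qquad\text{where}\quad\phi=\frac{Rf}w .
\]
Then \eqref{eq:product} reads $H(w\phi\psi)=fg-\Theta f\cdot\Theta g$. Taking $g=f$ and integrating, we obtain
\begin{equation}\label{eq:contraction}
 \norm f^2-\norm{\Theta f}^2=\int(1+V)w\phi^2\ge0 .
\end{equation}
Thus $\Theta$ extends to a contraction from $L^2(\R^d)$ into $L^2(\R^d,\R^{1+d})$.

\begin{proposition}[derivative along a segment of torsion functions]\label{prp:derivative}
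Let $w_0$ and $w_1$ be regular. For $0\le t\le1$, let $R_t$ and $\Theta_t$ be associated with the regular function $w_t=w_0+tz$. Then $t\mapsto R_t$ is continuously differentiable in norm, and
\begin{equation}\label{eq:derivative}
 \dot R_t=z-\Theta_t^*z\Theta_t .
\end{equation}
\end{proposition}

\begin{proof}
The potential $V_t=(1+\Delta w_t-w_t)/w_t$ depends smoothly on $t$ in $L^\infty$. Differentiating $H_tw_t=1$ gives $\dot V_t=-(H_tz)/w_t$. Let $f,g\in\Sch$, and write $R_tf=w_t\phi$ and $R_tg=w_t\psi$. Since $\dot R_t=-R_t\dot V_tR_t$, we have
\[
 \ip{\dot R_tf}g=\int(H_tz)\,w_t\phi\psi=\int z\,H_t(w_t\phi\psi)
 =\int z\,(fg-\Theta_tf\cdot\Theta_tg).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Both quadratic forms $\ip{zf}f$ and $\ip{z\Theta_tf}{\Theta_tf}$ lie between $-\norm{z_-}_\infty\norm f^2$ and $\norm{z_+}_\infty\norm f^2$. Hence $\norm{\dot R_t}\le\norm{z_+}_\infty+\norm{z_-}_\infty$. We integrate over $t$ and use Remark~\ref{rem:reduction}. Optimality is shown in Example~\ref{ex:two}.
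\end{proof}

\subsection{A pointwise estimate for quotients of solutions}\label{ssec:pointwise}

Neither $\nabla Rf$ nor $\nabla w$ can be bounded pointwise independently of the potential. We show that $w\nabla(Rf/w)$ can. We need the following theorem of Caffarelli, Jerison and Kenig \cite[Thm.~1.3 and Rem.~1.5]{CJK02}, which extends the monotonicity formula of \cite{ACF84}.

\emph{Let $d\ge2$, and let $v_1,v_2\ge0$ be continuous on $B_1(0)$, with $v_1v_2=0$ and $\Delta v_j\ge-1$. Then, for $0<r\le1/2$,}
\[
 \prod_{j=1}^2\frac1{r^2}\int_{B_r(0)}\frac{|\nabla v_j|^2}{|x|^{d-2}}
 \le C_d\Bigl(1+\int_{B_1(0)}(v_1^2+v_2^2)\Bigr)^2 .
\]

Apply this to a multiple of $v_\pm$, where $v$ is a $C^1$-function, and let $r\to0$. We obtain
\begin{equation}\label{eq:cjk}
 v(x_0)=0,\quad |v|\le M,\quad \Delta v_\pm\ge-M\ \text{ on }B_1(x_0)
 \quad\Longrightarrow\quad|\nabla v(x_0)|\le C_dM .
\end{equation}
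This also holds for $d=1$, by adding a dummy variable. Gradient bounds at the zeros of a solution have been obtained in this way in shape optimisation, see \cite{BHP05}. Here we create a zero at any given point by subtracting a multiple of $w$.

\begin{lemma}[uniform pointwise bound]\label{lem:pointwise}
Let $w$ be regular, $f\in\Sch$ and $\phi=Rf/w$. Then
\[
 |\phi|+w|\nabla\phi|\le C_d\,f^*,
 \qquad\text{where}\quad f^*(x)=\sup_y e^{-|x-y|/2}|f(y)| .
\]
In particular, $|\Theta f|\le C_df^*/\sqrt w$.
\end{lemma}

\begin{proof}
Fix $x_0$, and let $B=B_1(x_0)$, $u=Rf$ and $M=\sup_B(|f|+|u|)$. As $|u|\le G|f|\le Cf^*$, we have $M\le Cf^*(x_0)$.

We first bound $\phi(x_0)$ by a non-degeneracy argument familiar from the obstacle problem. Suppose that $M<c<\phi(x_0)$, and let $v=u-cw$. On the open set $O=B\cap\{v>0\}$ we have
\[
 \Delta v=(1+V)v-f+c\ge c-M .
\]
Hence $v-(c-M)|x-x_0|^2/(2d)$ is subharmonic in $O$. It is positive at $x_0\in O$ and non-positive on $B\cap\partial O$. It is therefore positive at some point of $\partial B$. At this point, $(c-M)/(2d)<v\le u\le M$. Applying the same argument to $-f$, we conclude that $|\phi(x_0)|\le(2d+1)M$.

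Now let $c=\phi(x_0)$ and $v=u-cw$. Then $v(x_0)=0$ and $\nabla v(x_0)=(w\nabla\phi)(x_0)$. On $B$ we have $|v|\le CM$. Moreover, $Hv=f-c$, so Kato's inequality gives $\Delta v_\pm\ge-|f-c|\ge-CM$. The claim follows from \eqref{eq:cjk}.
\end{proof}

\subsection{Convergence speed for arbitrary limits}\label{ssec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Upper bounds.} By Remark~\ref{rem:reduction} we may assume that $w_0$ and $w_1$ are regular. Let $f\in\Sch$. From \eqref{eq:derivative} and Lemma~\ref{lem:pointwise} we obtain
\[
 \norm{\dot R_tf}\le\norm{zf}+\norm{z\Theta_tf}\le C\norm{zf^*/\sqrt{w_t}} .
\]
We have $w_t\ge\min\{t,1-t\}(w_0+w_1)$ and $|z|\le\sqrt{2(w_0+w_1)}\,|\sqrt{w_1}-\sqrt{w_0}|$. Integration over $t$ therefore gives
\begin{equation}\label{eq:hellinger}
 \norm{Df}\le C\norm{(\sqrt{w_1}-\sqrt{w_0})f^*}.
\end{equation}

Let $S_j=e^{-\tau H_j}$ for $j=0,1$, and let $p_\tau$ be the free heat kernel. Then $|S_jf|^2\le e^{-2\tau}\,p_\tau*f^2$. Since
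\[
 e^{-|x-y|}p_\tau(y-y')\le(4\pi\tau)^{-d/2}e^{\tau}e^{-|x-y'|},
\]
we get $((S_jf)^*)^2\le C\tau^{-d/2}e^{-\tau}\,e^{-|\cdot|}*f^2$. Inserting this into \eqref{eq:hellinger} yields
\begin{equation}\label{eq:heat}
 \norm{DS_j}=\norm{S_jD}\le Ch\,\tau^{-d/4}e^{-\tau/2}\qquad(\tau>0).
\end{equation}

By the spectral theorem, $\norm{R_j(1-S_j)}\le\tau$. The decomposition
\[
 D=DS_0+S_1D(1-S_0)+(1-S_1)(R_1-R_0)(1-S_0)
\]
now shows that $\norm D\le Ch\tau^{-d/4}+2\tau$. Optimising over $\tau$ gives the upper bound in \eqref{eq:holder}.

Let $n=\lfloor d/4\rfloor+1$. We have $R_j^n=\frac1{(n-1)!}\int_0^\infty\tau^{n-1}e^{-\tau H_j}\,d\tau$, so \eqref{eq:heat} implies $\norm{DR_j^n}\le Ch$. In the sum
\[
 R_1^m-R_0^m=\sum_{a+b=m-1}R_1^aDR_0^b ,
\]
each term has $a\ge n$ or $b\ge n$, because $m\ge2n$. This proves \eqref{eq:powers}. Optimality is shown in Example~\ref{ex:barrier}.

\emph{Lower bound.} Now $\mu_0$ and $\mu_1$ are arbitrary. Let $\phi(x)=\exp(-\gamma\sqrt{1+|x-x_0|^2})$, where $\gamma=\gamma(d)>0$ is so small that $2|\nabla\phi|+|\Delta\phi|\le\phi/2$. The function $f$ of Lemma~\ref{lem:key} satisfies $\norm f\le C_d$. We apply \eqref{eq:key} with $g=z\phi$. As $\norm v_{H^1}\le\norm g$, we obtain
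\[
 \norm g^2\le C_d\norm D\norm g+\tfrac12\norm g^2 .
\]
Hence $\norm{z\phi}\le2C_d\norm D$ for every $x_0$.
\end{proof}

\section{Smooth limits: proof of the main theorem}\label{sec:main}

In this section we assume the hypotheses of Theorem~\ref{thm:main}. Integrals and norms are taken over $\Omega$, and constants depend only on $\Omega$ and $V_0$. We write $w=w_0$ and $H=1-\Delta+V_0$. By the maximum principle,
\begin{equation}\label{eq:comparable}
 w\le w_\Omega\le(1+\norm{V_0}_\infty)\,w\qquad\text{and}\qquad|z|\le w_\Omega .
\end{equation}
Hence $\zeta=z/w_\Omega$ is bounded, and $N(z)=\norm{\zeta G_\Omega}$.

Let $\Dn=C^\infty(\overline\Omega)$ if $\Omega$ is bounded, and $\Dn=\Sch$ if $\Omega=\R^d$. The functions $w$ and $w_\Omega$ are smooth on $\overline\Omega$, with bounded derivatives. By Hopf's lemma they vanish exactly to first order on $\partial\Omega$. Therefore $f\mapsto R_0f/w$ is a bijection of $\Dn$, with inverse $\phi\mapsto H(w\phi)$ given by \eqref{eq:doob}. Formula \eqref{eq:key} holds for $\phi\in\Dn$ and $f=H(w\phi)$. Indeed, we may extend $\phi$ to a Schwartz function, and $R_0$ and $R_1$ annihilate functions that vanish in $\Omega$.

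\subsection{Three auxiliary estimates}

The first estimate is the only place where we need the gradient of a solution of the perturbed problem. It does not depend on $\mu_1$.

\begin{lemma}[weighted Caccioppoli inequality]\label{lem:cacc}
Let $0\ne k\in L^2\cap L^\infty$ and $|g|\le k$. Set $v=R_1g$ and $a=G_\Omega k$. Then
\[
 \norm{\xi\,\nabla v/a}\le2\norm\xi_{H^1}\qquad\text{for all }\xi\in H^1_0(\Omega).
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $\xi\in C_c^\infty(\Omega)$. The function $a$ is $C^1$ and positive in $\Omega$, and $|v|\le a$. Let $\chi=\xi/a$. Testing the equation for $v$ with $v\chi^2$ and using Young's inequality gives
\[
 \int\chi^2|\nabla v|^2\le2\int|gv|\chi^2+4\int v^2|\nabla\chi|^2
 \le4\int(ka\chi^2+a^2|\nabla\chi|^2).
\]
Testing $(1-\Delta)a=k$ with $a\chi^2$ shows that the last integral equals $\norm{a\chi}_{H^1}^2=\norm\xi_{H^1}^2$.
\end{proof}

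For $\phi\in\Dn$ we introduce the symmetric matrix of size $d+2$
\[
 M(\phi)=w\nabla^2\phi\oplus(\nabla w\cdot\nabla\phi)\,\mathrm{id}_{\R^2}.
\]
By \eqref{eq:doob}, $\tr M(\phi)=\phi-H(w\phi)$. We denote the Hilbert--Schmidt norm of a matrix by $|\cdot|$.

\begin{lemma}[regularity of the quotient]\label{lem:reg}
For $\phi\in\Dn$ and $f=H(w\phi)$ we have
\begin{gather}
 \norm{M(\phi)}^2\le\norm{\tr M(\phi)}^2+C\int w|\nabla\phi|^2,\label{eq:bochner}\\
 \norm\phi+\norm{w\nabla^2\phi}+\norm{w\nabla\phi}_{H^1}\le C\norm f .\label{eq:reg}
\end{gather}
\end{lemma}

\begin{proof}
Let $y=\nabla w\cdot\nabla\phi$. In the following integrations by parts, all boundary terms contain a factor $w$ and hence vanish. We have
\begin{align*}
 \int w^2(\Delta\phi)^2&=\int w^2|\nabla^2\phi|^2
   +2\int w\nabla^2\phi(\nabla w,\nabla\phi)-2\int wy\Delta\phi,\\
 0=\int\Div(wy\nabla\phi)&=\int\bigl(y^2+w\nabla^2w(\nabla\phi,\nabla\phi)
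   +w\nabla^2\phi(\nabla w,\nabla\phi)+wy\Delta\phi\bigr).
\end{align*}
Together they give the Bochner formula
\[
 \int(w\Delta\phi+2y)^2=\int\bigl(w^2|\nabla^2\phi|^2+2y^2\bigr)
 -2\int w\nabla^2w(\nabla\phi,\nabla\phi),
\]
and \eqref{eq:bochner} follows.

Next we integrate \eqref{eq:product} with $\psi=\phi$. The outward normal derivative of $w\phi^2$ is non-positive, so $\int H(w\phi^2)\ge0$. Hence
\[
 \norm{f-\phi}^2+2\int w|\nabla\phi|^2\le\norm f^2 .
\]
With \eqref{eq:bochner}, this bounds $\norm\phi$, $\norm{w\nabla\phi}$ and $\norm{w\nabla^2\phi}$. Finally, $-\Delta w\le1$ implies
\[
 \int|\nabla w|^2|\nabla\phi|^2
 =-\int w\,\Delta w\,|\nabla\phi|^2-2\int w\nabla^2\phi(\nabla w,\nabla\phi)
 \le\norm f^2+2\norm{w\nabla^2\phi}\,\bigl\lVert|\nabla w||\nabla\phi|\bigr\rVert .
\]
This bounds the remaining term in $\nabla(w\nabla\phi)=w\nabla^2\phi+\nabla w\otimes\nabla\phi$.
\end{proof}

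The third estimate controls a square root. It is a weighted relative of the inequalities of Lions and Villani \cite{LV95}.

\begin{lemma}[square roots]\label{lem:root}
Let $\alpha\in\Dn$ be positive on $\overline\Omega$, and let $|\nabla\alpha|/\alpha$ be bounded. Then
\[
 \norm{w|\nabla\alpha|^2/\alpha}+\norm{H(w\alpha)}
 \le C\bigl(\norm{H(w\alpha^2)/\alpha}+\norm\alpha\bigr).
\]
The constant does not depend on the bound for $|\nabla\alpha|/\alpha$.
\end{lemma}

\begin{proof}
Set $M=M(\alpha)$, $T=\tr M$, $A=w|\nabla\alpha|^2/\alpha$ and $B=T+A$. By \eqref{eq:doob},
\[
 H(w\alpha^2)=\alpha^2-2\alpha B\qquad\text{and}\qquad H(w\alpha)=\alpha-B+A .
\]
It therefore suffices to show $\norm A\le C(\norm B+\norm\alpha)$.

Let $p=w\nabla^2\alpha(e,e)$, where $e=\nabla\alpha/|\nabla\alpha|$. At the zeros of $\nabla\alpha$ we let $e$ be a fixed unit vector. Then
\[
 0=\int\Div\bigl(w^2|\nabla\alpha|^2\nabla\alpha/\alpha\bigr)=\int A\,(T+2p-A).
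\]
As $T=B-A$, this means $\ip Ap=\norm A^2-\frac12\ip AB$. Consequently,
\begin{equation}\label{eq:p}
 \norm p^2\ge2\ip Ap-\norm A^2=\norm A^2-\ip AB,\qquad
 \ip A{p-T}=2\norm A^2-\tfrac32\ip AB .
\end{equation}
The number $T-p$ is the trace of the compression of $M$ to a subspace of dimension $d+1$. Hence $(T-p)^2\le(d+1)(|M|^2-p^2)$ pointwise. Moreover, \eqref{eq:bochner} gives $\norm M^2\le\norm{B-A}^2+C\norm\alpha\norm A$. Using the first relation in \eqref{eq:p}, we find
\[
 \norm{T-p}^2\le(d+1)\bigl(\norm B^2+\norm A\norm B+C\norm\alpha\norm A\bigr).
\]
The second relation in \eqref{eq:p} gives $2\norm A\le\frac32\norm B+\norm{T-p}$. The last two inequalities imply the claim.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Let $f,g\in C_c^\infty(\Omega)$ with $g\ne0$. Set $\phi=R_0f/w$, $v=R_1g$ and $a=G_\Omega|g|$. By \eqref{eq:comparable} we have $|z|\le Cw|\zeta|$. Moreover, $|w\phi|\le G_\Omega|f|$ and $|v|\le a$. Thus \eqref{eq:key} gives
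\[
 |\ip{Df}g|\le C\Bigl(\bigl\lVert\zeta G_\Omega|f|\bigr\rVert\norm g
 +\norm{\zeta a}\,\bigl\lVert w|\nabla\phi||\nabla v|/a\bigr\rVert
 +\norm{\zeta a}\norm{w\Delta\phi}\Bigr).
\]
We apply Lemma~\ref{lem:cacc} to $\xi=w\,\partial_j\phi\in H^1_0(\Omega)$ and use \eqref{eq:reg}. Each of the three terms is then at most $CN(z)\norm f\norm g$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $F_1,F_2\in C_c^\infty(\Omega)$ have norm $1$, and set $\gamma=F_2\,G_\Omega F_1/w_\Omega$. Since $\ip{\zeta G_\Omega F_1}{F_2}=\int z\gamma$, we have to show that
\begin{equation}\label{eq:goal}
 \Bigl|\int z\gamma\Bigr|\le C\norm D .
\end{equation}
We will write $R_1\gamma=\alpha\cdot R_1g$, in such a way that $H(w\alpha)$ and $g$ are bounded in $L^2$.

\emph{The first factor.} Choose $k\in C_c^\infty(\Omega)$ with $k\ge|F_1|+|F_2|$ and $\norm k\le3$. Define
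\[
 b=\frac{G_\Omega k}{w_\Omega},\qquad U=G_\Omega(bk),\qquad\alpha=\sqrt{U/w}.
\]
Then $|\gamma|\le bk$. Also $\norm b\le C$, by \eqref{eq:reg} for the potential $0$.

The function $\alpha$ satisfies the hypotheses of Lemma~\ref{lem:root}. If $\Omega$ is bounded, this follows from Hopf's lemma. If $\Omega=\R^d$, then $U$ decays exponentially and is a positive solution of $(1-\Delta)U=0$ outside a compact set. By Harnack's inequality and interior estimates, each derivative of $U$ is then bounded by a multiple of $U$.

Formula \eqref{eq:product} for the potential $0$ gives $(1-\Delta)(w_\Omega b^2)\le2bk$. By the maximum principle, $w_\Omega b^2\le2U$. Therefore
\begin{equation}\label{eq:balpha}
 b\le\sqrt2\,\alpha .
\end{equation}
Next, we have
\[
 (1-\Delta)\sqrt{w_\Omega}=\frac{1+w_\Omega}{2\sqrt{w_\Omega}}
 +\frac{|\nabla w_\Omega|^2}{4w_\Omega^{3/2}}\ge\frac c{w_\Omega},
\]
because $w_\Omega+|\nabla w_\Omega|^2$ is bounded away from zero. By comparison, $G_\Omega(1/w_\Omega)\le C$. Hence
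\[
 \norm\alpha^2\le C\int\frac U{w_\Omega}=C\int bk\;G_\Omega(1/w_\Omega)\le C .
\]
Finally, $H(w\alpha^2)=bk+V_0w\alpha^2$. By \eqref{eq:balpha}, this gives $|H(w\alpha^2)|/\alpha\le\sqrt2\,k+C\alpha$. Set $f=H(w\alpha)$. Lemma~\ref{lem:root} and \eqref{eq:reg} now yield
\begin{equation}\label{eq:alpha}
 \norm f+\norm{w|\nabla\alpha|^2/\alpha}+\norm{w\nabla^2\alpha}+\norm{w\nabla\alpha}_{H^1}\le C .
\end{equation}

\emph{The second factor.} Let $\tilde v=R_1\gamma$, so that $|\tilde v|\le U=w\alpha^2$. Define
\[
 v=\frac{\tilde v}\alpha\qquad\text{and}\qquad
 g=\frac{\gamma+2\nabla v\cdot\nabla\alpha+v\Delta\alpha}\alpha .
\]
Using \eqref{eq:balpha}, we estimate
\[
 |g|\le\sqrt2\,k+2\,\frac{w|\nabla\alpha||\nabla\tilde v|}U
 +2\,\frac{w|\nabla\alpha|^2}\alpha+w|\Delta\alpha| .
\]
To the second term we apply Lemma~\ref{lem:cacc} with $a=U$ and $\xi=w\,\partial_j\alpha$. Then \eqref{eq:alpha} gives $\norm g\le C$.

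We claim that $v=R_1g$. We have $|v|\le w\alpha$ and $|\nabla v|\le w\alpha|\nabla\tilde v|/U+w|\nabla\alpha|$. So $v\in H^1$, by Lemma~\ref{lem:cacc} with $\xi=w\alpha$. Let $\psi\in\V_{\mu_1}$ have compact support in $\R^d$. Testing the equation for $\tilde v=\alpha v$ with $\psi/\alpha$ and integrating by parts once, we obtain
\begin{equation}\label{eq:v}
 \int(\nabla v\cdot\nabla\psi+v\psi)+\int v\psi\,d\mu_1=\int g\psi .
\end{equation}
Take $\psi=\chi^2v$ with cut-off functions $\chi\uparrow1$ whose gradients are uniformly bounded. This shows that $v\in L^2(\mu_1)$, so $v\in\V_{\mu_1}$. Compactly supported functions are dense in $\V_{\mu_1}$, and thus \eqref{eq:v} proves the claim.

\emph{Conclusion.} By \eqref{eq:key} with $\phi=\alpha$ and by the definition of $g$,
\[
 \ip{Df}g=\int z\,(g\alpha-2\nabla v\cdot\nabla\alpha-v\Delta\alpha)=\int z\gamma .
\]
As $\norm f$ and $\norm g$ are at most $C$, this proves \eqref{eq:goal}.
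\end{proof}

\section{Examples}\label{sec:examples}

By Theorem~\ref{thm:main}, the convergence speed can be read off from one scalar function. This function can be estimated with the maximum principle.

\subsection{Fading obstacles}

\begin{example}[small balls in $\R^3$]
Let $0<\theta<1/3$, and let $I_n\subset\R^3$ be a set whose points have mutual distance at least $2n^{-\theta}$. We remove the closed balls of radius $r=1/n$ centred at the points of $I_n$. The limit is the free Laplacian, so $w_0=1$. Ann\'e and Post \cite[Cor.~5.7]{AP21} obtained, more generally on manifolds, the speed $\mathrm O(n^{-(1-3\theta)/6})$.

Comparison with a supersolution gives
\[
 0\le1-w_1(x)\le\sum_{p\in I_n}\frac{r\,e^{r-|x-p|}}{|x-p|}.
\]
The terms with $|x-p|\ge n^{-\theta}$ add up to $\mathrm O(rn^{3\theta})$. The remaining terms contribute $\mathrm O(rn^{\theta})$ to $\norm z_{2,\ul}$. By Corollary~\ref{cor:explicit}, the speed on $\R^3$ is $\mathrm O(n^{-(1-3\theta)})$.
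\end{example}

\subsection{The crushed ice problem}

Let $d\ge3$ and $\kappa>0$. Let $\Omega_\eps$ be the complement of the closed balls of radius $r$ centred at the points of $\eps\Z^d$. The radius is chosen such that each ball has Newtonian capacity $\kappa\eps^d$. In particular, $r\asymp\eps^{d/(d-2)}$.

\begin{proposition}[exact speed]\label{prp:ice}
As $\eps\to0$,
\[
 \norm{G_{\Omega_\eps}-(1+\kappa-\Delta)^{-1}}\asymp s(\eps):=
 \begin{cases}
  \eps^2,&d=3,\\
  \eps^2|\log\eps|^{1/2},&d=4,\\
  \eps^{d/(d-2)},&d\ge5 .
 \end{cases}
\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:main} with $\Omega=\R^d$, $V_0=\kappa$ and $w_0=1/(1+\kappa)$. On the cube $Q$ of side $\eps$ centred at $p\in\eps\Z^d$, let
\[
 Z(x)=\min\{1,(r/|x-p|)^{d-2}\}.
\]
A direct computation gives $(|Q|^{-1}\int_QZ^2)^{1/2}\asymp s(\eps)$ and $\norm Z_{L^d(Q)}\le Cs(\eps)$.

Let $\Phi$ be the periodic solution of $-\Delta\Phi=\kappa\eps^d\sum_p\delta_p-\kappa$ with mean zero. By scaling, $\Phi=Z+\mathrm O(\eps^2)$ on $\overline{\Omega_\eps}$. The function $e=w_1-w_0(1-\Phi)$ solves $(1-\Delta)e=w_0\Phi$ in $\Omega_\eps$, and it is $\mathrm O(\eps^2)$ on the boundary. By the maximum principle,
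\[
 |e|\le C\eps^2+G(|\Phi|\mathbf 1_{\Omega_\eps}).
\]
The function $|\Phi|\mathbf 1_{\Omega_\eps}$ is bounded, and its mean over each cube is $\mathrm O(\eps^2)$. We use the first property on the cubes near a given point and the second property on all other cubes. It follows that $e=\mathrm O(\eps^2)$, that is,
\begin{equation}\label{eq:ice}
 z=-w_0Z+\mathrm O(\eps^2)\qquad\text{uniformly on }\R^d .
\end{equation}

For the upper bound, we split $u\in H^2$ on each cube into its mean and the rest. The inequalities of H\"older and Sobolev--Poincar\'e give
\[
 \norm{Zu}_{L^2(Q)}\le Cs(\eps)\norm u_{L^2(Q)}+C\norm Z_{L^d(Q)}\norm{\nabla u}_{L^2(Q)} .
\]
Summing the squares over all cubes, we obtain $N(z)\le Cs(\eps)$.

For the lower bound we use $N(z)\ge c\norm z_{2,\ul}$. If $d\ge4$, then $\eps^2=\mathrm o(s(\eps))$, and \eqref{eq:ice} gives the claim. If $d=3$, then $Z\ge c\eps^2/\vartheta$ on the balls $B_{\vartheta\eps}(p)$. For a sufficiently small fixed $\vartheta$, \eqref{eq:ice} gives $|z|\ge\eps^2$ on these balls. They cover a fixed fraction of each cube, so $\norm z_{2,\ul}\ge c\eps^2$.
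\end{proof}

\subsection{Thin barriers and optimality}

The last two examples are one-dimensional. They extend to $\R^d$ by letting the measures be invariant under translations in the other variables. The norms of the torsion differences then change at most by constants, the sup norms not at all. The operator norms do not decrease, as one sees by a Fourier transform in these variables.

\begin{example}[a slightly transparent wall]\label{ex:barrier}
Let $A_{\mu_0}$ be the Dirichlet Laplacian on $(-1,0)\cup(0,1)$. Its lowest eigenvalue $\pi^2$ is double. For small $s>0$, let $w_1=w_0(s)$ on $[-s,s]$ and $w_1=w_0$ elsewhere. This is the torsion function of
\[
 \mu_1=\Bigl(\frac1{w_0(s)}-1\Bigr)\mathbf 1_{(-s,s)}\,dx+\beta(\delta_{-s}+\delta_s)+\infty_{(-1,1)^c},
 \qquad\beta=\frac{w_0'(s)}{w_0(s)}=\frac1s+\mathrm O(1).
\]
We have $h\asymp s$, $\norm z_{L^1}\asymp s^2$ and $\norm z_{L^2}\asymp s^{3/2}$.

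Consider a solution of the eigenvalue equation for a bounded eigenvalue. Its logarithmic derivative at $s+0$ is $1/s+\mathrm O(1)$ if the solution is even, and $2/s+\mathrm O(1)$ if it is odd. Matching with $\sin(\sqrt\lambda(1-x))$ on $(s,1)$ gives
\[
 \lambda_1(A_{\mu_1})=\pi^2+\mathrm O(s^2),\qquad
 \lambda_2(A_{\mu_1})=\pi^2(1+s)+\mathrm O(s^2).
\]
Hence $\norm{R_1^m-R_0^m}\ge c_ms$ for every $m\ge1$, and the exponents in \eqref{eq:powers} are optimal.

For $\Omega=(-1,1)$ we have $N(z)\asymp s^{3/2}$. So Theorem~\ref{thm:main} fails if the limit potential is replaced by a Dirichlet wall.
\end{example}

\begin{example}[the constant $2$]\label{ex:two}
Suppose that $\norm D\le c\norm z_\infty$ holds for all pairs. Fix $\ell>0$. Let $V>0$ be smooth and $\ell$-periodic, with torsion function $w$, and let $z$ be smooth and $2\ell$-periodic. Then $w+tz$ is regular for small $t$. By Floquet theory, the assumed inequality also holds for the corresponding resolvents on the circle $\R/2\ell\Z$. There, \eqref{eq:contraction} and \eqref{eq:derivative} remain valid. Letting $t\to0$ and taking the supremum over $|z|\le1$, we obtain for every $f$ in $L^2$ of the circle
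\begin{equation}\label{eq:q}
 c\norm f^2\ge\int|q|=2\int q_+-\int(1+V)\frac{(Rf)^2}w,
 \qquad\text{where}\quad q=f^2-|\Theta f|^2 .
\end{equation}

Take $f=\operatorname{sgn}\sin(\pi x/\ell)$ and $V=\eps+\beta\sum_j\eta_\eps(x-j\ell)$, with an even mollifier. Let $w_*$ be the torsion function of $\R\setminus\ell\Z$, so that $w_*\le\ell^2/8$. As $\eps\to0$, the function $Rf$ tends to $w_*f$, since it is odd about each point of $\ell\Z$. The function $w$ tends to a strictly positive function $w_\beta\ge w_*$. Both limits are uniform, and they hold in $C^1_{\mathrm{loc}}$ away from $\ell\Z$. Hence the last integral in \eqref{eq:q} tends to
\[
 \int\frac{w_*^2}{w_\beta}\le\frac{\ell^2}8\norm f^2 .
\]
If we then let $\beta\to\infty$, we have $w_\beta\to w_*$, and so $q\to1$ away from $\ell\Z$. Fatou's lemma gives $c\ge2-\ell^2/8$. As $\ell$ is arbitrary, $c\ge2$.
\end{example}

\end{document}
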